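\documentclass{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sym}{\mathrm{sym}^2}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dsp}{\,d_{\mathrm{spec}}\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fB}{\mathfrak B}

\title[A secondary term for symmetric squares on $\GL_3$]{The secondary term in the first moment of symmetric square $L$-functions on $\GL_3$}
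\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We evaluate the twisted first moment of $L(1/2,\pi,\sym)$ over the $\GL_3$ Maa\ss{} forms whose spectral parameter lies in a ball of radius $T^\delta$ at height $T$. The known main term of size $T^{3+2\delta}$ is followed by a term of size $T^{9/4+2\delta}$, given by quadratic $L$-values at $3/4$. This determines the optimal exponent in Linn's asymptotic formula. What remains is $O(T^{23/12+2\delta+\eps})$, and away from self-dual forms it is accounted for by the Eisenstein series up to $O(T^{-A})$. The formula holds for all $0<\delta<1$ and covers balls containing self-dual forms.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The twisted first moment in the spectral aspect}
Let $\mathcal B$ be the set of everywhere unramified cuspidal automorphic representations of $\mathrm{PGL}_3$ over $\mathbb Q$. This paper concerns the moment
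\begin{equation}\label{eq:moment}
\cM=\sum_{\pi\in\mathcal B}\overline{A_\pi(m_1,m_2)}\,L(1/2,\pi,\sym)\frac{h(\mu_\pi)}{\mathcal N(\pi)} .
\end{equation}
Here $A_\pi$ denotes the Hecke eigenvalues and $\mathcal N(\pi)$ the weight in the Kuznetsov formula. The function $h$ localizes the Langlands parameter $\mu_\pi$ to a ball of radius $T^\delta$ about a point $\tilde\mu=i\tilde r$ of large norm $T$. The volume of the family, $\vol(h)=\int h(\mu)\dsp$, is typically of size $T^{3+2\delta}$. The center is in \emph{generic position} if $|\tilde r_j|\gg T$, which excludes self-dual forms, and $|\tilde r_i-\tilde r_j|\gg T$ for $i\ne j$, which excludes the walls of the Weyl chambers.

Blomer and Comtat \cite{BC} evaluated the analogue of \eqref{eq:moment} in the level aspect. Linn \cite{Linn} then proved
\begin{equation}\label{eq:linn}
\cM=\one_{m_1=\square}\one_{m_2=\square}\frac{\zeta(3/2)}{(m_1^2m_2)^{1/4}}\vol(h)+O(T^{3-\kappa})
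\end{equation}
for $\tilde\mu$ in generic position, sufficiently small $\delta$, and $m_1,m_2$ up to a small power of $T$. His argument gives some $\kappa<1/240$, and we know of no later improvement. On $\GL_2$ the picture is much more complete: the first moment has lower order terms built from Zagier's quadratic $L$-series \cite{Za,Liu,Ba}. We find such terms on $\GL_3$, and with them the true size of the error in \eqref{eq:linn}.

The statement needs some notation. Put
\[
G_0(s)=2(2\pi)^{-s}\Gamma(s)\cos\frac{\pi s}2,\qquad G_1(s)=2i(2\pi)^{-s}\Gamma(s)\sin\frac{\pi s}2,
\]
\[
\gamma(s,\mu)=\prod_{j=1}^3G_0(1-s-2\mu_j)G_0(1-s+\mu_j),\qquad
\Gamma_\pm(z,\mu)=\prod_{j=1}^3G_0(z-\mu_j)\pm i\prod_{j=1}^3G_1(z-\mu_j).
\]
Let $\chi_d$ be the Kronecker symbol if $d$ is an integer $\equiv0,1\bmod 4$, and let $\chi_d=0$ otherwise. Zagier's series is
\[
\cL_\Delta(w)=\sum_{n\ge1}\frac{\lambda_\Delta(n)}{n^{w}},\qquad \lambda_\Delta(n)=\sum_{t^2\mid n}t\,\chi_{\Delta/t^2}(n/t^2).
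\]
For $\Delta\neq0$ it is a Dirichlet $L$-function times a Dirichlet polynomial. Finally let
\begin{equation}\label{eq:T}
\cT_{m_1,m_2}(s,\mu)=\frac{\one_{m_2=\square}}{m_2^{s/2}}\Big(\one_{m_1=\square}\frac{\zeta(3s)}{m_1^{s}}+\frac{1}{4m_1^{(1-s)/2}}\sum_\pm\cL_{\pm4m_1}\Big(\frac{3s}2\Big)\Gamma_\pm\Big(\frac{1-s}2,\mu\Big)\Big).
\end{equation}

\begin{thm}\label{thm}
Given $0<\delta<1$ and $\eps,A>0$, one can find $\eta,A_0>0$ for which the following is true. Let $h\in\mathcal H(A_0,\tilde\mu,\delta)$, as in Definition \ref{def:h}, and suppose that
\[
|\tilde r_i-\tilde r_j|\ge T^{1-\eta}\quad(i\ne j),\qquad m_1m_2\le T^{\min(\delta,1/2)-\eps}.
\]
In generic position it suffices that $m_1m_2\le T^{\delta-\eps}$. Then
\[
\cM=\int_{\Re\mu=0}h(\mu)\Big(\cT_{m_1,m_2}(\tfrac12,\mu)+\gamma(\tfrac12,\mu)\,\cT_{m_2,m_1}(\tfrac12,-\mu)\Big)\dsp+O\big(T^{\frac{23}{12}+2\delta+\eps}\big).
\]
If also $\min_j|\tilde r_j|\ge T^{\delta+\eps}$, the error term equals $-\mathcal E+O(T^{-A})$, where $\mathcal E$ is the expression \eqref{eq:moment} with the continuous spectrum in place of $\mathcal B$.
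\end{thm}

In generic position the integral simplifies. We always write $r=\Im\mu$.

\begin{cor}\label{cor:generic}
Let $\tilde\mu$ be in generic position and $m_1m_2\le T^{\delta-\eps}$. Then
\begin{align*}
\cM={}&\one_{m_1=\square}\one_{m_2=\square}\frac{\zeta(3/2)}{(m_1^2m_2)^{1/4}}\vol(h)\\
&+\one_{m_1=\square}\frac{(\pi/2)^{3/4}}{(m_1m_2)^{1/4}}\int h(\mu)\frac{\cL_{4m_2}(\frac34)+i\sgn(r_1r_2r_3)\cL_{-4m_2}(\frac34)}{|r_1r_2r_3|^{1/4}}\dsp+O\big(T^{\frac{23}{12}+2\delta+\eps}\big).
\end{align*}
\end{cor}

\begin{proof}
By Stirling's formula, $\gamma(\frac12,\mu)$ and $\Gamma_\pm(\frac14,\mu)$ equal $\exp(-i\sum r_j\log|r_j|)$ times functions whose $k$-th derivatives are $O(T^{-k})$. Since $\max|r_j|\ge2\min|r_j|$, the gradient of this phase along the plane $\sum r_j=0$ is $\gg1$. Integration by parts thus removes two of the four terms. For the term containing both factors, the duplication and reflection formulas give
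\[
\gamma(s,\mu)\Gamma_\pm(\tfrac s2,-\mu)=2^{\frac{3s}2}\pi^{\frac{9s-3}2}\,\frac{\prod_j\cos\frac\pi4(s+2\mu_j)\pm\prod_j\sin\frac\pi4(s+2\mu_j)}{\prod_j\cos\frac\pi2(s-\mu_j)}\prod_j\frac{\Gamma(\frac{1-s}2-\mu_j)}{\Gamma(s-\mu_j)}.
\]
For fixed real $s$ it follows that
\begin{equation}\label{eq:stirlingsec}
\gamma(s,\mu)\Gamma_\pm(\tfrac s2,-\mu)=2\Big(\frac{|r_1r_2r_3|}{2\pi^3}\Big)^{\frac{1-3s}2}\big(e_\pm+O(T^{-1})\big),\qquad e_+=1,\quad e_-=i\sgn(r_1r_2r_3).
\end{equation}
Now take $s=1/2$ and use the convexity bound $\cL_{\pm4m}(3/4)\ll m^{1/8+\eps}$.
\end{proof}

As $\cL_4(3/4)=(1-2^{-3/4}+2^{-1/2})\zeta(3/4)\ne0$, we obtain the optimal form of \eqref{eq:linn}.

\begin{cor}
Let $\tilde\mu$ be in generic position and $|\vol(h)|\asymp T^{3+2\delta}$. For $m_1=m_2=1$ we have
\[
|\cM-\zeta(3/2)\vol(h)|\asymp T^{9/4+2\delta}.
\]
Thus \eqref{eq:linn} holds for every $\kappa<\frac34-2\delta$ and for no $\kappa>\frac34-2\delta$.
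\end{cor}

The next consequence confirms the expectation of \cite[Remark 4.1]{Linn} that the leading term persists near self-dual forms.

\begin{cor}
Under the hypotheses of Theorem \ref{thm}, formula \eqref{eq:linn} holds with error $O(T^{5/2+2\delta+\eps})$.
\end{cor}

\begin{proof}
The terms containing $\cL$ are $O(T^{-1/2})$ pointwise, so only $\int h\,\gamma(\frac12,\mu)\dsp$ needs attention. Let $\eps$ be small. If $\min|\tilde r_j|\ge T^{1-\eps}$, integrate by parts as before. Otherwise move the smallest coordinate of $\mu$ far to the left, using $\gamma(\frac12,\mu)\ll\prod(1+|r_j|)^{-\Re\mu_j}$. The poles at $-\frac12,-\frac52,\dots$ contribute $O(T^{5/2+\delta+\eps})$.
\end{proof}

Two questions remain open. We do not treat centers within $T^{1-\eta}$ of a wall. And the exponent $23/12$ reflects only the bounds we use for the $L$-functions in $\mathcal E$. The Lindel\"of hypothesis would give $\mathcal E\ll T^{1+2\delta+\eps}$.

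\subsection{Main ideas and sketch}
Take $m_1=m_2=1$ and $\tilde\mu$ generic. The first steps are those of \cite{BC,Linn}: an approximate functional equation with sums of length slightly above and slightly below $T^3$, the Kuznetsov formula, and Poisson summation. We then evaluate the resulting terms instead of bounding them.

For the Voronoi elements only the zero frequency survives. Summed over all moduli, it gives the second part of \eqref{eq:T}. In the dual sum its oscillation in $\mu$ cancels against that of the root number, and this is the secondary term. Such a term has to exist, because something must cancel the pole of the diagonal term $\zeta(3s)$ at $s=1/3$.

For the long Weyl element we write the kernel as an integral of a single Bessel function of order zero. This shows that in the relevant range the transform is a slowly varying multiple of $|Y_2/Y_1|^{ir_j}$, supported near an explicit point. Poisson summation in $c$ produces a discriminant $\Delta$, and the position of that point forces $\Delta\ne0$. We then merge the variable $b$ and the modulus $D_1$ into $n=b^2D_1$. The arithmetic weight turns out to be periodic in $n$ with a short period, so a second Poisson summation leaves nothing.

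Near self-dual forms the conductor drops. Both sums can then be made so short that the long element is absent, at the price of some additional poles.

\subsection{Setup and notation}
Throughout, $\mu\in\mathbb C^3$ satisfies $\mu_1+\mu_2+\mu_3=0$, we write $\mu_j=\sigma_j+ir_j$, and the Weyl group $\cW$ acts by permutations. We normalize $\mu_\pi$ so that $\sum A_\pi(1,n)n^{-s}$ has the gamma factor $\prod\Gamma_\R(s+\mu_j)$. This matches the Whittaker functions and kernels of \cite{Bu1,BB}; the gamma factors in \cite{Linn} are written with $-\mu$. By \cite[Section 1.3]{BC},
\begin{equation}\label{eq:fe}
L(s,\pi,\sym)=\zeta(3s)\sum_{b,c\ge1}\frac{A_\pi(b^2,c^2)}{(b^2c)^s},\qquad L(s,\pi,\sym)=\gamma(s,\mu_\pi)L(1-s,\tilde\pi,\sym),
\end{equation}
and $A_{\tilde\pi}(m,n)=A_\pi(n,m)$. For $\pi\in\mathcal B$ the completed $L$-function is entire apart from possible simple poles at $0$ and $1$ \cite[Lemma 1.1]{Linn}.

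We put $M=T^\delta$ and may assume $\eps<\min(\delta,1-\delta)/10$. The number $\eta$ is small in terms of $\eps$. We use large auxiliary parameters $k,K,N$, with $K\in\frac14+\Z$ so that contours avoid poles. Exponents written $O(1)$ may depend on $A$ but not on $k,K,N$, and constants in $O(\eta)$ are absolute. The width $A_0$ is chosen last. A quantity is \emph{negligible} if it is $O(T^{-B})$, where $B$ can be made as large as we wish. A typical example is $T^{O(1)}(T^{-\eps/8+O(\eta)})^K$. Finally, $d^\times x=dx/|x|$.

\section{The Kuznetsov formula}
\subsection{Normalizing factors}
We take $\mathcal N(\pi)$ from \cite[Section 3.1]{BB}, and include the constant of the diagonal term in the spectral measure:
\[
\dsp=\frac1{192\pi^5}\prod_{i<j}(\mu_i-\mu_j)\tan\Big(\frac\pi2(\mu_i-\mu_j)\Big)\,d\mu_1d\mu_2 .
\]
The continuous spectrum has two parts. The minimal Eisenstein series are integrated over $\Re\mu=0$ with Lebesgue measure, and
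\[
\mathcal N(\pi)\asymp\prod_{i<j}|\zeta(1+\mu_i-\mu_j)|^2,\qquad L(s,\pi,\sym)=\prod_j\zeta(s+2\mu_j)\zeta(s-\mu_j).
\]
The maximal ones are summed over Hecke--Maa\ss{} forms $\phi$ for $\mathrm{SL}_2(\Z)$ and integrated over $z\in i\R$. Here $\mu=(z+ir_\phi,z-ir_\phi,-2z)$, the factor $\mathcal N(\pi)$ is a constant multiple of $L(1,\sym\phi)L(1+3z,\phi)L(1-3z,\phi)$, and
\[
L(s,\pi,\sym)=L(s+2z,\sym\phi)L(s-z,\phi)\zeta(s-4z).
\]
In both cases \eqref{eq:fe} remains valid.

\subsection{Choice of test function}\label{sec:test}
\begin{definition}\label{def:h}
The class $\mathcal H(A_0,\tilde\mu,\delta)$ consists of the $\cW$-invariant functions $h$, holomorphic and $O(1)$ on the tube $|\sigma_j|\le A_0$, with two further properties. On $\Re\mu=0$ their derivatives of order $k$ are $O_k(M^{-k})$. And for all $B,\eta'>0$ one has $h(\mu)\ll_{B,\eta'}d(\mu)^{-B}$ whenever $d(\mu):=\min_{w\in\cW}\|\mu-w\tilde\mu\|\ge MT^{\eta'}$.
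\end{definition}

This is the class of \cite{Linn} without its prescribed zeros. An example is $\sum_w\exp(\sum_j((w\mu)_j-\tilde\mu_j)^2/M^2)$. We make two reductions.

First, we may assume that \emph{$\delta\le1/2$ unless $\tilde\mu$ is generic}. Indeed, the integral of $\exp(\sum_j(\mu_j-\mu_j')^2/T)$ over $\Re\mu'=0$ is a constant times $T$. For $\delta>1/2$ this writes $h$, up to a negligible function, as a superposition of total mass $O(M^2T^{2\eta-1})$ of the functions
\[
h(\mu)\sum_{w\in\cW}\exp\Big(\frac1T\sum_j((w\mu)_j-\mu_j')^2\Big)\in\mathcal H(A_0,\mu',\tfrac12),\qquad d(\mu')\le MT^\eta .
\]
Their error terms add up to the one claimed for $h$.

Second, we may assume that $h$ vanishes at the poles of $\dsp$. To this end multiply it by $1-\exp((\mu_i-\mu_j-n)^2)$ for all $i\ne j$ and all odd $0<n\le2A_0$. This changes $h$ by a negligible, rapidly decaying function.

Order the coordinates so that $|\tilde r_2|$ is smallest; then $|\tilde r_1|,|\tilde r_3|\asymp T$. Let $\fB$ be the box $|r_1-\tilde r_1|,|r_2-\tilde r_2|\le M'$, where $M'\in\{MT^\eta,3MT^\eta\}$ is chosen so that $|\tilde r_2\pm M'|\ge MT^\eta$. The function $h$ is negligible outside $\cW\fB$ and on its boundary. We may therefore restrict $\mu$-integrals to these boxes and still shift contours. On $\fB$ we have
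\[
|r_i-r_j|\ge T_0:=T^{1-2\eta}\quad(i\ne j),\qquad |r_2|+T^\eta\ll T/R,\qquad\text{where } R:=\frac{T}{|\tilde r_2|+MT^\eta}\geq 1.
\]
We distinguish two cases.
\begin{itemize}
\item \emph{Case I:} $R\le\min(M,T/M)T^{-\eps/2}$. This includes generic position. Here $|r_2|\asymp T/R$ on $\fB$.
\item \emph{Case II:} all other $\tilde\mu$. Here $\delta\le1/2$, and hence $R>MT^{-\eps/2}\ge m_1m_2T^{\eps/2}$.
\end{itemize}
We call $g$ \emph{admissible} if it is $h$ times a $\cW$-invariant entire function that is bounded on every tube by a power of $T+\|\mu\|$.

\subsection{Integral transforms}
With indices $\iota,\iota_1,\iota_2\in\Z/2\Z$, define
\begin{align*}
\cK_4(y,\mu)&=\frac12\sum_\iota\sgn(y)^\iota\int_{(1/7)}|y|^{-z}\prod_jG_\iota(z-\mu_j)\frac{dz}{2\pi i},\\
\cK_6(Y,\mu)&=\frac{c_6}4\sum_{\iota_1,\iota_2}\iint\frac{\sgn(Y_1)^{\iota_1}\sgn(Y_2)^{\iota_2}}{|Y_1|^{s_1}|Y_2|^{s_2}}\,\frac{\prod_jG_{\iota_1}(s_1-\mu_j)G_{\iota_2}(s_2+\mu_j)}{G_{\iota_1+\iota_2}(s_1+s_2)}\frac{ds_1ds_2}{(2\pi i)^2}.
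\end{align*}
The last two contours pass just to the right of the poles on the imaginary axis and bend slightly to its left at infinity. The value of the absolute constant $c_6$ will not matter. Put $\cK_5(y,\mu)=\cK_4(y,-\mu)$ and $\Phi^g_j=\int_{\Re\mu=0}g(\mu)\cK_j(\cdot,\mu)\dsp$ for $j=4,5,6$.

\subsection{Kloosterman sums}
Let $S(m,n;d)$ be the classical Kloosterman sum, and let
\[
\tilde S(n_1,n_2,m;D,DE)=\sum_{\substack{x_1\bmod D,\ x_2\bmod DE\\(x_1,D)=(x_2,E)=1}}e\Big(\frac{n_1x_1+n_2\bar x_1x_2}D+\frac{m\bar x_2}E\Big).
\]
For the long element sum of \cite[Section 3.2]{BB} we need only the formula of K\i ral and Nakasuji \cite[Theorem 5.10]{KN}. With $d_j=D_j/f$ it reads
\begin{multline}\label{eq:KN}
S(n_1,n_2,m_1,m_2;D_1,D_2)\\=\sum_{f\mid(D_1,D_2)}f\sum_{\substack{x\bmod f,\ (x,f)=1\\f\mid m_1d_2+n_2d_1x}}S\Big(n_1,\frac{m_1d_2+n_2d_1x}f;d_1\Big)S\Big(m_2,\frac{m_1d_2\bar x+n_2d_1}f;d_2\Big).
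\end{multline}

\subsection{The Kuznetsov formula}
\begin{lemma}[{\cite[Theorems 2--4]{Bu1}, \cite[Section 3.4]{BB}}]\label{lem:kuz}
For admissible $g$, the integral of $\overline{A_\pi(m_1,m_2)}A_\pi(n_1,n_2)g(\mu_\pi)/\mathcal N(\pi)$ over the whole spectrum equals $\Sigma_0+\Sigma_4+\Sigma_5+\Sigma_6$. Here $\Sigma_0=\one_{m_1=n_1}\one_{m_2=n_2}\vol(g)$,
\begin{align*}
\Sigma_4&=\sum_{\omega=\pm1}\ \sum_{m_2E=n_1D}\frac{\tilde S(-\omega n_2,m_2,m_1;D,DE)}{D^2E}\,\Phi_4^g\Big(\frac{\omega m_1m_2n_2}{D^2E}\Big),\\
\Sigma_6&=\sum_{\omega_1,\omega_2=\pm1}\ \sum_{D_1,D_2}\frac{S(\omega_1n_2,\omega_2n_1,m_1,m_2;D_1,D_2)}{D_1D_2}\,\Phi_6^g\Big(\frac{\omega_1m_1n_2D_2}{D_1^2},\frac{\omega_2m_2n_1D_1}{D_2^2}\Big),
\end{align*}
and $\Sigma_5$ arises from $\Sigma_4$ by exchanging $m_1\leftrightarrow m_2$, $n_1\leftrightarrow n_2$ and replacing $\Phi_4$ by $\Phi_5$.
\end{lemma}

\begin{rem}\label{rem:norm}
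Our kernels are written differently from those in \cite[Section 3.3]{BB}.

(a) There the long element kernel is a function of $y=-Y$ and contains a trigonometric factor $S^{\pm\pm}(s,\mu)$. Only its average over $\cW$ matters. Put $\varphi=\frac\pi2(s_1+s_2)$ and $\vartheta_j=\frac\pi2(s_1-s_2)-\pi\mu_j$. For $\sgn Y=(-,-)$, $(+,+)$ and $(\mp,\pm)$, this average times $96\pi^2$ is, respectively,
\[
1+\sum_{i<j}\cos(\vartheta_i-\vartheta_j),\qquad\cos2\varphi+\sum_{i<j}\cos(\vartheta_i+\vartheta_j),\qquad\sum_j\cos(\vartheta_j\mp\varphi)+\frac{\prod\cos\vartheta_j}{\cos\varphi}\pm\frac{\prod\sin\vartheta_j}{\sin\varphi}.
\]
To check this, note that the quotient of a cosine by two sines in $S^{\pm\pm}$ is $2z_j(z_k+z_l)/((z_j-z_k)(z_j-z_l))$ with $z_j=e^{i\pi\mu_j}$, so that the average is a divided difference. The product-to-sum formulas turn the sum over $\iota_1,\iota_2$ in $\cK_6$ into the same expressions, up to a common constant. Kernels are expressed through $G_0,G_1$ in this manner in \cite{Bu3}.

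(b) In the arXiv version of \cite{BB} the $w_4$ kernel is printed as a constant multiple of $\cK_4(-y,\mu)$. Our sign and constant correspond to those in Buttcane's later weight one formula \cite{Bu2}. They are irrelevant for upper bounds, but they enter the secondary term. We therefore rely on the cited formula only in the weak form that it holds with $c\,\cK_4(\pm y,\mu)$ for some constant $c$ and some sign. Section \ref{sec:norm} proves that $c=1$ and that the sign is $+$.
\end{rem}

\subsection{Rough bounds and absolute convergence}\label{sec:rough}
By \cite[Lemma 1]{BB} we have $\Phi_4^g(y),\Phi_5^g(y)\ll|y|^{1/10}T^{O(1)}$ and $\Phi_6^g(Y)\ll|Y_1Y_2|^{3/5}T^{O(1)}$. Together with the Weil-type bounds quoted there, this shows that the Kloosterman terms converge absolutely. For $n_1,n_2\le T^{O(1)}$, the moduli may be restricted to $T^{C}$ with a negligible error, where $C$ depends on $A$. From now on, all arguments of the $\Phi_j$ lie between $T^{-O(1)}$ and $T^{O(1)}$ in absolute value.

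\section{Analytic preliminaries}
\subsection{Oscillatory integrals}
Integration by parts refers to \cite[Lemma 8.1]{BKY}. Suppose that $w$ is supported on an interval $I$ and that $w^{(j)}\ll U^{-j}$ for $j\geq 0$. If $|\psi'|\ge P$ and $\psi^{(j)}\ll YQ^{-j}$ for $j\ge2$, with $Y\ge1$, then
\[
\int w(v)e^{i\psi(v)}dv\ll_B|I|\big((QP/\sqrt Y)^{-B}+(PU)^{-B}\big).
\]

\subsection{Gamma factors}
The function $G_\iota$ has simple poles at the integers $-l\le0$ with $l\equiv\iota\bmod2$. Away from them $G_\iota(\sigma+it)\ll_\sigma(1+|t|)^{\sigma-1/2}$. If $a$, $b$ and $a+b$ have real parts in $(0,1)$, then
\begin{gather}
\int_\R e(x)\sgn(x)^\iota|x|^ad^\times x=G_\iota(a),\label{eq:gauss}\\
\int_\R\sgn(x)^{\iota_2}|x|^a\,\frac{\sgn(1+x)^{\iota_1+\iota_2}}{|1+x|^{a+b}}\,d^\times x=\frac{G_{\iota_2}(a)G_{\iota_1}(b)}{G_{\iota_1+\iota_2}(a+b)}.\label{eq:beta}
\end{gather}

\subsection{Bessel functions and integral representations}
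Let $\cJ(z)=\int_\R e(t+z/t)\,d^\times t$. This equals $-2\pi Y_0(4\pi\sqrt z)$ for $z>0$ and $4K_0(4\pi\sqrt{-z})$ for $z<0$. Its Mellin transform against $\sgn(z)^\iota|z|^s$ converges absolutely for $0<\Re s<1/4$ and equals $G_\iota(s)^2$. Hence, for certain constants $\alpha_l,\alpha_l'$,
\begin{equation}\label{eq:Jexp}
\cJ(z)=\sum_{l\le N}z^l(\alpha_l+\alpha_l'\log|z|)+\frac12\sum_\iota\sgn(z)^\iota\int_{(-N-1/2)}G_\iota(s)^2|z|^{-s}\frac{ds}{2\pi i}.
\end{equation}
For $w\in C_c^\infty(\R^2)$ with $\hat w(\xi)=\int w(p)e(\xi\cdot p)\,dp$, the definition of $\cJ$ gives
\begin{equation}\label{eq:Jbil}
\iint w(p,p')\cJ(ypp')\,dp\,dp'=\int_\R\hat w(t,y/t)\,d^\times t.
\end{equation}
The next lemma takes the place of the formulas in \cite[Section 5]{BB}. Related integral representations on $\GL_n$ can be found in \cite{Kim}.

\begin{lemma}\label{lem:rep}
Let $g$ be admissible and $H(x)=\int g(\mu)\prod_j|x_j|^{\mu_j}\dsp$ for $x\in(\R^\times)^3$. Then, with $d^\times x=d^\times x_1d^\times x_2$,
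\begin{align*}
\Phi_4^g(y)&=\int_{x_1x_2x_3=y}H(x_1^{-1},x_2^{-1},x_3^{-1})\,e(x_1+x_2+x_3)\,d^\times x,\\
\Phi_6^g(Y)&=c_6\int_{x_1x_2x_3=Y_2/Y_1}H(x)\,\cJ\big(Y_1(1+x_1)(1+x_2)(1+x_3)\big)\,d^\times x.
\end{align*}
\end{lemma}

\begin{proof}
Shifting $\mu$ shows that $H$ decays like a large negative power of $\max|x_i/x_j|$. So both integrals converge absolutely and are continuous. It suffices to compare the two sides against compactly supported smooth functions, that is, to compare signed Mellin transforms on vertical lines. For the first formula we use \eqref{eq:gauss} three times, inserting $\exp(-\tau\sum|x_j|)$ and letting $\tau\to0^+$. For the second take $\Re s_1=\Re s_2=1/10$, where everything converges absolutely, and substitute $Y_2=Y_1x_1x_2x_3$. The $Y_1$-integral gives $G_{\iota_1+\iota_2}(s_1+s_2)^2$. Each $x_j$-integral is then \eqref{eq:beta} with $a=s_2+\mu_j$ and $b=s_1-\mu_j$.
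\end{proof}

\section{Approximate functional equation}
Put
\[
\cG(u)=e^{u^2}\prod_{0\le l\le2K}\Big(1-\Big(\frac{6u}{4l-1}\Big)^2\Big).
\]
This function is even and vanishes at $\pm\frac16,\pm\frac12,\pm\frac76,\dots$. Whenever $u$ occurs we write $s=\frac12+u$. Let
\[
V(x)=\int\cG(u)\zeta(3s)x^{-u}\frac{du}{2\pi iu},\qquad W_\mu(x)=\int\cG(u)\zeta(3s)\gamma(1-s,\mu)x^{-u}\frac{du}{2\pi iu},
\]
with contours to the right of all poles. Then $x^jV^{(j)}(x)\ll(1+x)^{-B}$. The function $W_\mu(x)$ is entire in $\mu$, and on any fixed tube it is $O(((1+\|\mu\|)^6/x)^B)$ for large $B$.

\begin{lemma}\label{lem:afe}
For $X>0$ and $\pi\in\mathcal B$,
\[
\sum_{b,c}\frac{A_\pi(b^2,c^2)}{(b^2c)^{1/2}}V\Big(\frac{b^2c}X\Big)+\sum_{b,c}\frac{A_\pi(c^2,b^2)}{(b^2c)^{1/2}}W_{\mu_\pi}(b^2cX)=L(1/2,\pi,\sym).
\]
For Eisenstein series one has to add, on the right, the residues of $L(s,\pi,\sym)\cG(u)X^u/u$ on the line $\Re u=1/2$.
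\end{lemma}

\begin{proof}
Move the integral of $L(s,\pi,\sym)\cG(u)X^u/u$ from $\Re u=2$ to $\Re u=-2$ and apply \eqref{eq:fe}. For cusp forms the possible poles at $u=\pm1/2$ are cancelled by $\cG$.
\end{proof}

We choose
\[
X=T^{3+\eps/4}(m_1^2m_2)^{1/2}R^{-3/2}\ \text{ in Case I},\qquad X=T^{3-\eps/4}(m_1m_2^2)^{-1/2}\ \text{ in Case II}.
\]
Then
\begin{equation}\label{eq:X}
\frac{m_1^2m_2T^6}{R^3X^2}\le T^{-\eps/2}\ \text{ in both cases},\qquad
m_1m_2^2X^2=\begin{cases}T^{6+\eps/2}(m_1m_2/R)^3&\text{in Case I},\\T^{6-\eps/2}&\text{in Case II}.\end{cases}
\end{equation}

\section{Key lemmata on the weight functions}
The first two lemmata are versions of \cite[Lemmas 8(a) and 9(a)]{BB} and \cite[Lemmas 5.1 and 5.2]{Linn} that remain valid near self-dual forms. The third describes $\Phi_6^h$ beyond the range where it is negligible. Let $\|g\|_k$ be the supremum of $|g(\mu)|$ over all $\mu\in\cW\fB$ whose real part is a permutation of $(-2k,k,k)$.

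\begin{lemma}\label{lem:voronoi}
\textup{(a)} For admissible $g$ and all $B$ we have $\Phi_4^g(y)\ll T^{O(1)}\|g\|_k(y^2/T_0^6)^k+T^{-B}$.

\textup{(b)} If $|y|\le T^3M^2$, then $\Phi_4^h(y)$ and $\Phi_5^h(y)$ are negligible.
\end{lemma}

\begin{proof}
(a) In Lemma \ref{lem:rep} localize smoothly to dyadic ranges $x_j\asymp\xi_j$, say with $|\xi_1|\le|\xi_2|\le|\xi_3|$. Move $\mu$ to real part $(-2k,k,k)$, so that $\prod|x_j|^{-\sigma_j}\asymp|\xi_1^3/y|^k$. If $|\xi_2|$ is at most a small multiple of $T_0$, integrate by parts in $\log|x_1/x_2|$ with $x_3$ fixed. For $\mu\in\cW\fB$ the phase has derivative $\gg T_0$, so we save any power of $T$. Otherwise $|\xi_1|\ll|y|/T_0^2$, and the trivial estimate gives the claim. The factor $|\xi_1^3/y|^k$ makes the sum over the ranges converge.

(b) Put $\ell=T^\eta/M$. Integration by parts in $r$ shows that, for $g=h$,
\begin{equation}\label{eq:Hloc}
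H(x)\text{ is negligible unless }\big|\log|x_j|-\tfrac13\log|x_1x_2x_3|\big|\le\ell\text{ for all }j.
\end{equation}
Insert smooth cutoffs at this scale and fix $\mu\in\cW\fB$. Two of the variables, say $x_1$ and $x_2$, have the same sign. Then $x_1-x_2\ll|y|^{1/3}\ell=o(T_0)$, and the same integration by parts applies.
\end{proof}

For the long element put $q=|Y_2/Y_1|^{1/3}$. Let $1/M\le\ell\le1$ and $\xi_j\in\R^\times$. Let $\psi_j$ be smooth functions supported on $e^{-2\ell}\le x/\xi_j\le e^{2\ell}$ with $(x\partial_x)^n\psi_j\ll\ell^{-n}$. We study the local kernel
\[
\cK_\psi(Y,\mu)=\int_{x_1x_2x_3=Y_2/Y_1}\cJ\Big(Y_1\prod_j(1+x_j)\Big)\prod_j\psi_j(x_j)|x_j|^{\mu_j}\,d^\times x.
\]
The substitution $x_j\mapsto1/x_j$ exchanges $Y_1$ with $Y_2$ and $\mu$ with $-\mu$. We refer to this as \emph{the symmetry}.

Suppose that $\mu\in\cW\fB$ and $|\xi_j|^{\pm1}\le T^{O(1)}$. In the coordinates $v_j=\log|x_j|$, and with $\hat F(\tau)=\int F(v)e^{i\tau v}dv$, Fourier inversion gives
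\[
\Big|\int_{v_1+v_2+v_3=\mathrm{const}}\prod_jF_j(v_j)e^{ir_jv_j}\,dv\Big|\le\int_\R\prod_j|\hat F_j(\tau+r_j)|\,d\tau .
\]
For each $\tau$, at most one of the numbers $|\tau+r_j|$ is smaller than $T_0/2$. Now insert \eqref{eq:Jexp}. Since the logarithm is additive, the finite sum splits into products in which two of the three factors are smooth at scale $\ell$. These terms are negligible, and we obtain
\begin{equation}\label{eq:local}
\cK_\psi(Y,\mu)\prod_j|\xi_j|^{-\sigma_j}\ll T^{O(1)}|Y_1|^N\sum_\iota\int_\R\int_\R\frac{\prod_j|\hat F_j(\tau+r_j)|}{(1+|t|)^{2N+2}}\,d\tau\,dt+T^{-B},
\end{equation}
where $F_j(v)=\psi_j(x)|x/\xi_j|^{\sigma_j}\sgn(1+x)^\iota|1+x|^{N+1/2-it}$ and $x=\sgn(\xi_j)e^v$.

\begin{lemma}\label{lem:small}
For admissible $g$ and all $B$ we have $\Phi_6^g(Y)\ll T^{O(1)}\|g\|_k(|Y_1^2Y_2|/T_0^6)^k+T^{-B}$. Moreover $\Phi_6^h(Y)\ll T^{O(1)}(|Y_1Y_2^2|/T_0^6)^k+T^{-B}$.
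\end{lemma}

\begin{proof}
The second bound follows from the first by the symmetry. Apply a dyadic partition of unity in Lemma \ref{lem:rep}, so that $\ell=1$, and put $\rho=\max|\xi_j|/q\gg1$. On each piece move $\mu$ to the permutation of $(-2k,k,k)$ that has $-2k$ at the largest $|\xi_j|$. Then $\prod|\xi_j|^{\sigma_j}\asymp\rho^{-3k}$. The bound $\cJ(z)\ll1+|\log|z||$ suffices if $\mu\notin\cW\fB$, or if $\rho$ exceeds a large fixed power of $T$. Otherwise we use \eqref{eq:local} with $N=3k$.

We claim that
\[
\hat F_j(\tau)\ll T^{O(1)}\Big(\frac{1+|t|}{|\tau-t|}\Big)^N\qquad\text{for }|\tau-t|\ge T_0/2.
\]
Consider $e^{itv}F_j(v)$. If $|\xi_j|\le100$, its $N$-th derivative is $O((1+|t|)^N)$. If $|\xi_j|>100$, it is smooth with $n$-th derivative $O(|\xi_j|^{N+1/2}(1+|t/\xi_j|)^n)$. We then take $n=N$ if $|t|\ge|\xi_j|$, and $n$ very large otherwise. This proves the claim.

For each $\tau$ the claim applies to two of the three factors in \eqref{eq:local}, and the third is $\ll T^{O(1)}(1+q\rho)^N$. Hence
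\[
\rho^{3k}\cK_\psi\ll T^{O(1)}(U/T_0^2)^{3k}+T^{-B}\qquad\text{with }U=|Y_1|(1+q\rho).
\]
Since $\min|\xi_j|\gg q/\rho^2$, the symmetry gives the same bound with $U=|Y_2|(1+\rho^2/q)$. We use the first value if $q\rho\ge1$ and the second if not. Either way $U\ll|Y_1|q\rho=|Y_1^2Y_2|^{1/3}\rho$, and the powers of $\rho$ cancel.
\end{proof}

\begin{lemma}\label{lem:structure}
Assume Case I and put $\theta=T^{-\eps/8}/R$ and $\theta'=T^{6\eta}\theta$. If $|Y_1Y_2^2|^{1/3}\le T^{2-\eps/2}M/R$, then, up to a negligible error,
\[
\Phi_6^h(Y)=\int_{\cW\fB}h(\mu)\,|Y_2/Y_1|^{ir_1}\,\Psi(Y,r)\dsp .
\]
Here $\Psi$ is smooth, satisfies $(Y_1\partial_{Y_1})^{n_1}(Y_2\partial_{Y_2})^{n_2}\Psi\ll T^{O(1)}(T\theta')^{n_1+n_2}$, and is supported on
\[
Y_1,Y_2=Y^*(1+O(\theta')),\qquad Y^*=\frac{(r_2-r_1)(r_3-r_1)}{8\pi^2}=\frac{2r_1^2+r_2r_3}{8\pi^2}.
\]
\end{lemma}

\begin{proof}
Note that $\theta\ge T^{3\eps/8}\max(1/M,M/T)$. By \eqref{eq:Hloc}, $\Phi_6^h$ is up to a negligible error the sum of $c_6\int_{\cW\fB} h\,\cK_\psi\dsp$ over the possible signs of $\xi_j=\pm q$. Here $\Re\mu=0$, $\ell=T^\eta/M$ and $\psi_j(x)=\psi(\ell^{-1}\log(x/\xi_j))$ for a fixed bump function $\psi$.

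\emph{Step 1: discarding most signs.} Suppose that $q\le1$, so that the hypothesis reads $|Y_1|q^2\le T^{2-\eps/2}M/R$. Let $\omega$ be a sign shared by two of the $\xi_j$, and put $\lambda=|1+\omega q|$.

Assume first that $\lambda\ge10\ell$. The two corresponding functions $F_j$ coincide and are smooth. The $n$-th derivative of their phase is $O(|t|q\lambda^{-n})$ for $n\ge2$. Hence their Fourier transform is negligible outside an interval of length $T^\eta(\ell^{-1}+|t|q\ell\lambda^{-2})$. In \eqref{eq:local} it is evaluated at two points at distance at least $T_0$, so only $|t|\gg T_0T^{-\eta}\lambda^2/(q\ell)$ contributes. By Plancherel the $\tau$-integral is $O((\lambda^2\lambda')^N)$, where $\lambda'$ is the maximum of $|1+x|$ on the support of the third cutoff. Therefore
\[
\cK_\psi\ll T^{O(1)}\Big(\frac{|Y_1|q^2}{T^{2-O(\eta)}}\cdot\frac{\ell^2\lambda'}{\lambda^2}\Big)^N+T^{-B}.
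\]
If all three signs agree, then $\lambda'\ll\lambda$ and $\ell^2\lambda'/\lambda^2\ll\ell$, so this is negligible. It is also negligible if $\lambda\ge\theta/2$, since the bracket is then $\ll T^{-\eps/4+O(\eta)}R/M$.

Assume next that $\lambda<10\ell$ and that all signs agree. Then $|1+x_j|\ll\ell$ for all $j$, so $\hat F_j(\tau)\ll\min(\ell,(1+|t|)/|\tau|)^N$. Now \eqref{eq:local} gives $T^{O(1)}(|Y_1|\ell/T_0^2)^N$, which is negligible.

For $q\ge1$ we have $|Y_1^2Y_2|\le|Y_1Y_2^2|$, so the symmetry gives the same conclusions. We may therefore insert a smooth cutoff to $|\log q|\le2\theta$ and assume that exactly one $\xi_j$ is positive. As $h$ is $\cW$-invariant, we may take it to be $\xi_1$.

\emph{Step 2: the remaining piece.} Here $x_1=q^3/(x_2x_3)$ and $x=(1,-1,-1)+O(\theta)$. Introduce the coordinates
\[
p_2=\tfrac12(1+x_1)(1+x_2),\qquad p_3=1+x_3 .
\]
The argument of $\cJ$ becomes $2Y_1p_2p_3$. For $j=2,3$, the expression $\log|x_j|+p_j$ is an analytic function of $(p_2,p_3,\log q)$ that vanishes to second order at the origin. Hence
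\[
\cK_\psi=q^{3ir_1}\iint w(p_2,p_3;q)\,e^{-i(r_2-r_1)p_2-i(r_3-r_1)p_3}\cJ(2Y_1p_2p_3)\,dp_2\,dp_3,
\]
where $w$ is supported on $p_2,p_3\ll\theta$. Its derivatives of order $n$ in all three variables are $O((T\theta)^n)$, because $\ell^{-1}\le T\theta$ and $T\theta^2\ge1$. By \eqref{eq:Jbil},
\[
q^{-3ir_1}\cK_\psi=\int_\R\hat w\Big(t-\frac{r_2-r_1}{2\pi},\ \frac{2Y_1}t-\frac{r_3-r_1}{2\pi};\ q\Big)d^\times t .
\]
The integrand is negligible unless both arguments are $O(T^{1+\eta}\theta)$. This forces $Y_1=Y^*+O(T^{2+\eta}\theta)$, and $|Y^*|\gg T_0^2$. Each application of $Y_1\partial_{Y_1}$ or $q\partial_q$ costs $O(T\theta)$. Multiplying by $3c_6$ and by a smooth cutoff to $Y_1=Y^*(1+O(\theta'))$ gives $\Psi$.
\end{proof}

\section{Gau\ss{} sums}
Let $\omega=\pm1$, let $a,N\in\Z$, and put $\Delta=a^2-4\omega N$. As in \cite[Lemma 6.1]{Linn}, a change of variables gives
\[
\beta_\Delta(d):=\frac1d\sum_{k\bmod d}S(\omega k^2,N;d)\,e\Big(\frac{ak}d\Big)=\frac1d\sum_{k\bmod d}c_d(\omega k^2+ak+N),
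\]
where $c_d$ is the Ramanujan sum. Thus $\beta_\Delta$ is the convolution of the M\"obius function with $d\mapsto\#\{k\bmod2d:k^2\equiv\Delta\bmod4d\}$. By \cite[Proposition 3]{Za},
\begin{equation}\label{eq:zagier}
\sum_{b^2d=n}\beta_\Delta(d)=\lambda_\Delta(n),\qquad\text{that is,}\qquad\zeta(2w)\sum_d\frac{\beta_\Delta(d)}{d^w}=\cL_\Delta(w).
\end{equation}
For $\Delta\ne0$ these series converge absolutely in $\Re w>1$, and $\cL_\Delta$ satisfies the functional equation of a real Dirichlet $L$-function of conductor $|\Delta|$. It is entire, except for a simple pole at $w=1$ with residue $1$ when $\Delta$ is a square.

\begin{lemma}\label{lem:mean}
For $D\mid m_2E$ let $\langle S_\omega\rangle$ be the mean of $S_\omega(c)=\tilde S(-\omega c^2,m_2,m_1;D,DE)$ over $c\bmod D$. For every $E\ge1$,
\[
\sum_{b^2D=m_2E}\frac{\langle S_\omega\rangle}D=\one_{m_2=\square}\frac{\sqrt{m_2E}}2\Big((1+i)\beta_{4\omega m_1}(E)+(1-i)\beta_{-4\omega m_1}(E)\Big).
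\]
\end{lemma}

\begin{proof}
As $D\mid m_2E$, the summand of $\tilde S$ depends only on $x_2\bmod E$. Hence
\[
S_\omega(c)=D\sideset{}{^*}\sum_{x\bmod E}e(m_1\bar x/E)\,S(-\omega c^2,m_2x;D),
\]
where we choose representatives $x$ coprime to $2m_2E$. By \eqref{eq:zagier}, the sum in the lemma equals $\sum^*_xe(m_1\bar x/E)\lambda_{4\omega m_2x}(m_2E)$.

In the definition of $\lambda$, a term $t$ can be nonzero only if $t^2=(4m_2x,m_2E)=m_2(4,E)$. If $E\equiv2\bmod4$, then $4\omega m_2x/t^2\equiv2\bmod4$, and the term vanishes. Otherwise $m_2$ must be a square. The term is then $\sqrt{m_2}\,\chi_{4\omega x}(E)$ for odd $E$, and $2\sqrt{m_2}\,\chi_{\omega x}(E/4)$ for $4\mid E$. By the classical evaluation of $\mathfrak g(x)=\sum_{k\bmod E}e(xk^2/E)$, all cases are covered by
\[
\lambda_{4\omega m_2x}(m_2E)=\one_{m_2=\square}\sqrt{m_2}\;\frac{(1+i)\mathfrak g(-\omega x)+(1-i)\mathfrak g(\omega x)}{2\sqrt E}.
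\]
Finally $\mathfrak g(x)=\mathfrak g(\bar x)$, so $\sum_x^*e(m_1\bar x/E)\mathfrak g(\mp x)=\sum_kc_E(m_1\mp k^2)=E\beta_{\pm4m_1}(E)$.
\end{proof}

\begin{lemma}\label{lem:symbol}
Let $f\ge1$, $\Delta_1\ne0$ and $y$ be integers, and put $d(\nu)=(\Delta_1-4y\nu)/f$. For $\nu\ge1$ the value $\chi_{d(\nu)}(\nu)$ depends only on $\nu\bmod8f|\Delta_1|$.
\end{lemma}

\begin{proof}
The class of $\nu$ determines $d=d(\nu)$ modulo $32\Delta_1$, and in particular whether $d$ is a discriminant. Common divisors of $d$ and $\nu$ divide $\Delta_1$, so it also determines whether $(d,\nu)=1$. We may assume that both conditions hold.

Let $(\cdot,\cdot)_p$ be the Hilbert symbol. For $p\nmid2f\Delta_1$ we have $\chi_d(p)^{v_p(\nu)}=(f\Delta_1,\nu)_p$. Since $\nu>0$, the product formula gives
\[
\chi_d(\nu)=\prod_{p\mid2f\Delta_1}F_p,\qquad F_p=\chi_d(p)^{v_p(\nu)}(f\Delta_1,\nu)_p .
\]
If $p\mid\Delta_1$ and $p\nmid2f$, then coprimality forces $p\nmid\nu$, and $F_p$ depends only on $\nu\bmod p$.

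Now let $p\mid2f$. The class of $\nu$ determines whether $v_p(\nu)>v_p(\Delta_1)$. If this holds, then $fd/\Delta_1\in1+4p\Z_p$ is a square. As $d$ is a discriminant prime to $p$, we get $(f\Delta_1,\nu)_p=(d,\nu)_p=\chi_d(p)^{v_p(\nu)}$, so $F_p=1$. If it does not hold, the class of $\nu$ determines $\nu$ up to a factor in $1+8f\Z_p$, which is a square. It also determines $\chi_d(p)$ whenever $v_p(\nu)>0$, since then $p\mid\Delta_1$.
\end{proof}

\begin{lemma}\label{lem:periodic}
Fix $D_2$, signs $\omega_1,\omega_2$, and $a\in\Z$ with $\Delta=a^2-4\omega_1m_1D_2\ne0$. Then
\[
\mathcal C_a(n)=\sum_{b^2D_1=n}\frac1{D_1}\sum_{k\bmod D_1}S(\omega_1k^2,\omega_2b^2,m_1,m_2;D_1,D_2)\,e\Big(\frac{ak}{D_1}\Big)
\]
is periodic in $n\ge1$ with period $8|\Delta|D_2$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:KN}. The $f$-th term depends only on $k\bmod d_1$, so it contributes only if $f\mid a$. In that case $f\mid\Delta$. The numbers
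\[
N_1=\frac{m_1d_2+\omega_2x\,n/f}f,\qquad N_2=\frac{m_1d_2\bar x+\omega_2\,n/f}f
\]
depend on $b$ and $d_1$ only through $b^2d_1=n/f$. So \eqref{eq:zagier} gives
\[
\mathcal C_a(n)=\sum_{f\mid(a,D_2,n)}f\sum_{\substack{x\bmod f,\ (x,f)=1\\N_1\in\Z}}S(m_2,N_2;d_2)\,\lambda_{\Delta'}(n/f),\qquad\Delta'=\frac{a^2}{f^2}-4\omega_1N_1=\frac{\Delta-4\omega_1\omega_2xn}{f^2}.
\]
The summation conditions and the Kloosterman sum have period $fD_2$ in $n$. In the definition of $\lambda_{\Delta'}(n/f)$ only those $t$ occur for which $ft^2$ divides both $n$ and $\Delta$. The corresponding term is $t\chi_{d(\nu)}(\nu)$ in the notation of Lemma \ref{lem:symbol}, with $\nu=n/(ft^2)$, $\Delta_1=\Delta/(ft^2)$ and $y=\omega_1\omega_2x$. It therefore has period $8f|\Delta|$ in $n$. Both periods divide $8|\Delta|D_2$.
\end{proof}

\section{Proof of Theorem \ref{thm}}
We insert Lemma \ref{lem:afe} into \eqref{eq:moment}.

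\subsection{Adding the rest of the spectrum}
Extending the two sums to the continuous spectrum adds $\mathcal E$ and the polar terms of Lemma \ref{lem:afe}.

We first show that $\mathcal E\ll T^{23/12+\eps}M^2$. Throughout the continuous spectrum in $\cW\fB$ we have $1/\mathcal N(\pi)\ll T^\eta$, by \cite{HL,HR} and the classical bound for $1/\zeta(1+it)$. Weyl's bound $\zeta(\frac12+it)\ll(1+|t|)^{1/6+\eta}$ shows that the minimal series contribute $O(T^{1+\eps}M^2)$.

For the maximal series, $\Im z$ and $r_\phi\ll T$ run over $O(1)$ intervals $I$ of length $O(MT^\eta)$. The spectral large sieve \cite{Ju} gives
\[
\sum_{r_\phi\in I}\Big|\sum_{n\le T^{1+\eta}}a_n\lambda_\phi(n)\Big|^2\ll T^{1+O(\eta)}M\sum_n|a_n|^2 .
\]
The coefficient $A_\pi(m_1,m_2)$ is a linear combination of the $\lambda_\phi(n)$ with $n\mid m_1m_2$, with coefficients $O(T^\eta)$. The conductor of $L(\frac12-z,\phi)$ is $O(T^2)$. Hence both quantities have second moment $O(T^{1+O(\eta)}M)$ over $\phi$. We apply the Cauchy--Schwarz inequality to them, Weyl's bound to $\zeta(\frac12-4z)$, and the convexity bound $T^{3/4+\eta}$ to $L(\frac12+2z,\sym\phi)$. The result is $T^{1+1/6+3/4+O(\eta)}M^2$, as claimed.

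The polar terms lie at $u=\frac12-2\mu_j$ or $u=\frac12+\mu_j$. By the decay of $\cG$ they are negligible unless $|\tilde r_2|\le2MT^\eta$, which puts us in Case II. There the two sums in Lemma \ref{lem:afe} have effective lengths $X$ and $T^6/(R^2X)$, both at most $T^3$. So the minimal series, including their polar terms, contribute $O(T^{3/2+\eps}M^2)$ trivially. The polar term of the maximal series is a constant times
\[
\sum_\phi\int_{(0)}h(\mu)A_\pi(m_2,m_1)\frac{\cG(\frac12+4z)X^{1/2+4z}}{\frac12+4z}\,\frac{L(1+6z,\sym\phi)}{L(1,\sym\phi)L(1-3z,\phi)}\,dz .
\]
Move the contour to $\Re z=-\frac18+\eta$. For $|z|\le T^\eta$, convexity gives $L(1+6z,\sym\phi)\ll T^{3/4+O(\eta)}$, and the bound $7/64$ of \cite{KS} gives $A_\pi(m_2,m_1)\ll(m_1m_2)^{1/4+\eta}$. The total is $O(T^{7/4+\eps}M^{5/4})$.

\subsection{Test functions and applying Kuznetsov}\label{sec:apply}
We apply Lemma \ref{lem:kuz} to the first sum with $(n_1,n_2)=(b^2,c^2)$ and test function $h$. We apply it to the second with $(n_1,n_2)=(c^2,b^2)$ and $g(\mu)=h(\mu)W_\mu(b^2cX)$. Let $\Sigma_j^{(1)}$ and $\Sigma_j^{(2)}$ be the resulting terms, summed over $b$ and $c$. All sums converge absolutely. With a negligible error we may impose or remove the restriction $b^2c\le XT^\eta$ in the first sum and $b^2c\le T^7$ in the second.

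Let $\Re u=2k$ and let $\Re\mu$ be a permutation of $(-2k,k,k)$. Then $u$ lies to the right of all poles of
\[
\gamma(1-s,\mu)=\prod_jG_0(s-2\mu_j)G_0(s+\mu_j),
\]
and for $|\Im u|\le T^\eta$ this product is $\ll\prod_j(T^\eta+|r_j|)^{4k-\sigma_j}\ll T^{12k}R^{-3k}$. Hence
\[
\|g\|_k\ll\big(T^{12}R^{-3}(b^2cX)^{-2}\big)^k.
\]
In $\Sigma_4^{(2)}$ the argument $y$ satisfies $y^2=m_1^2m_2(b^2c)^2/(DE)^3$. In $\Sigma_6^{(2)}$ we have $|Y_1^2Y_2|=m_1^2m_2(b^2c)^2/D_1^3$. So both terms are negligible by Lemma \ref{lem:voronoi}(a), Lemma \ref{lem:small} and \eqref{eq:X}. In $\Sigma_5^{(1)}$ we have $y^2\le m_1m_2^2X^2T^{2\eta}\le T^6M^3$, so it is negligible by Lemma \ref{lem:voronoi}(b).

\subsection{The Voronoi elements}\label{sec:vor}
In $\Sigma_4^{(1)}$ we restrict to $E\le T^C$ with $C$ large, and sum over all $c$. With $S_\omega$ as in Lemma \ref{lem:mean}, let $Z(w)=\sum_{c\ge1}S_\omega(c)c^{-w}$ and
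\[
F(z,\mu)=\Big(\frac{D^2E}{m_1m_2}\Big)^zZ(s+2z)\prod_jG_\iota(z-\mu_j).
\]
Up to a negligible error, $\Sigma_4^{(1)}$ equals
\begin{equation}\label{eq:S4}
\int_{(1/4)}\cG(u)X^u\zeta(3s)\sum_{E\le T^C}\ \sum_{b^2D=m_2E}\ \sum_{\omega,\iota}\frac{\omega^\iota}{2b^{2s}D^2E}\int h^*(\mu)\int_{(1/7)}F(z,\mu)\frac{dz}{2\pi i}\dsp\,\frac{du}{2\pi iu}
\end{equation}
with $h^*=h$. The term $\Sigma_5^{(2)}$ has the same form, with $X^{-u}$ for $X^u$, with $m_1$ and $m_2$ exchanged, and with $h^*(\mu)=h(-\mu)\gamma(1-s,-\mu)$. We treat both at once. We may assume $|\Im u|\le T^\eta$ and, by $\cW$-invariance, $\pm\mu\in\fB$.

The function $S_\omega$ is even, has period $D$ and is bounded by $D^2E$. Expressing $Z$ through Hurwitz zeta functions, we see that its only pole is at $w=1$, with residue $\langle S_\omega\rangle$, and that
\begin{equation}\label{eq:Zvalues}
Z(0)=-\tfrac12S_\omega(0),\qquad Z(-2)=Z(-4)=\dots=0.
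\end{equation}
For $\Re w\le19/20$ we also have $Z(w)\ll T^{O(1)}D^{-\Re w}(1+|w|)^{1-\Re w}$. Hence, for $\Re z\le1/10$ and away from poles,
\begin{equation}\label{eq:Fbound}
F(z,\mu)\ll T^{O(1)}(m_1m_2)^{-\Re z}(T^\eta+|z|)^{\frac14-2\Re z}\prod_j(1+|z-\mu_j|)^{\Re(z-\mu_j)-\frac12}.
\end{equation}

\subsubsection{The zero frequency}
Move the $z$-contour to $\Re z=1/10$. We cross the pole at $z=(1-s)/2$, where $Z(s+2z)$ has residue $\frac12\langle S_\omega\rangle$. At this point
\[
b^{-2s}(D^2E)^{z-1}=D^{-1}m_2^{-s}E^{-(1+3s)/2},
\]
so Lemma \ref{lem:mean} evaluates the sum over $b$ and $D$. Since $\Re(3s/2)=9/8$, the sum over $E$ can be completed with a negligible error. By \eqref{eq:zagier} it equals, after multiplication by $\zeta(3s)$,
\[
\one_{m_2=\square}\,\frac{m_2^{1/2-s}}{2}\Big((1+i)\cL_{4\omega m_1}(\tfrac{3s}2)+(1-i)\cL_{-4\omega m_1}(\tfrac{3s}2)\Big).
\]
We multiply by $\frac14\omega^\iota(m_1m_2)^{-z}\prod G_\iota(z-\mu_j)$ and sum over $\omega$ and $\iota$. This gives exactly the second summand of \eqref{eq:T}.

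\subsubsection{The remaining integral}
Deform the line $\Re z=1/10$ into the line $\Re z=-K$ with three detours. The $j$-th detour is $z=\mu_j+v$, where $v$ runs along the polygon through
\[
-K-\tfrac i4T_0,\qquad\tfrac1{10}-\tfrac i4T_0,\qquad\tfrac1{10}+\tfrac i4T_0,\qquad-K+\tfrac i4T_0 .
\]
No poles are crossed. In the following estimates we omit factors $T^{O(1)+O(\eta K)}$. By \eqref{eq:Fbound}, the part off the detours is $\ll(m_1m_2/T)^K$, which is negligible.

The integral over a detour is holomorphic in $\mu$. For $j=1$ move $\mu$ to real part $(-K,0,K)$, and for $j=3$ to $(K,0,-K)$. Then $h^*\ll1$, and \eqref{eq:Fbound} gives
\[
F\ll\Big(\frac{m_1m_2}T\Big)^K\Big(\frac{m_1m_2}{1+|v|}\Big)^{-\Re v}.
\]
This is negligible, because $|v|\ge T_0/4\ge m_1m_2$ wherever $\Re v<0$. For $j=2$ in Case I move $\mu$ to $(K,-K,0)$. We get the same bound for $F$, together with $h^*\ll R^K$, and $m_1m_2R\le T^{1-\eps}$.

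For $j=2$ in Case II we instead straighten the detour to $\Re v=-K$. The integral is then $\ll(m_1m_2(R^{-2}+T^{-1}))^K$, which is negligible. In the residues at $v=-n$, $0\le n<K$, move $\mu$ to real part $(K/2,-K,K/2)$. There $h^*\ll T^K$, and the residue is $\ll(m_1m_2T^2/R^2)^{K+n}T^{-3K-2n}$. The product $(m_1m_2/R^2)^{K+n}$ is again negligible.

This last shift crosses poles only in $\Sigma_5^{(2)}$, and only if $|\tilde r_2|\le2MT^\eta$. They come from $h^*$ and lie at $s+2\mu_2=-2l$ with $l\geq 0$. Their residues contain the factor $Z(-2l-2n)$, so by \eqref{eq:Zvalues} only $l=n=0$ remains. At that point $z=\mu_2=-s/2$ and $\sigma_1=\sigma_3=3/16$. The residue of $h^*$ is $O(T^{11/8+O(\eta)})$, and $G_0(z-\mu_1)G_0(z-\mu_3)\ll T^{-17/8}$. Recalling that $E=b^2D/m_1$ in this sum, we bound the contribution to \eqref{eq:S4} by
\[
T^{3+O(\eta)}M\cdot X^{-1/4}T^{-3/4}(m_1^2m_2)^{3/8}\sum_{b,D}b^{-9/4}D^{-9/8}\ll T^{3/2+\eps}M(m_1m_2)^{7/8}\ll T^{3/2+\eps}M^2 .
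\]

\subsection{The diagonal and the main terms}\label{sec:main}
The diagonal terms give the first summand of \eqref{eq:T}. Together with the zero frequencies they therefore contribute $J_1+J_2$, where
\begin{align*}
J_1&=\int_{(1/4)}\cG(u)X^u\int h(\mu)\,\cT_{m_1,m_2}(s,\mu)\dsp\,\frac{du}{2\pi iu},\\
J_2&=\int_{(1/4)}\cG(u)X^{-u}\int h(\mu)\,\gamma(1-s,\mu)\,\cT_{m_2,m_1}(s,-\mu)\dsp\,\frac{du}{2\pi iu}.
\end{align*}
We restrict to $\mu\in\fB$ and $|\Im u|\le T^\eta$ as before, and move $u$ to real part $-K$. The residues at $u=0$ form the main term of the theorem. The poles at $u=\pm1/6$ are cancelled by $\cG$.

Put $\Pi=\prod(1+|r_j|)\ll T^3/R$, and again omit factors $T^{O(1)+O(\eta K)}$. On the new line, the functional equations of $\zeta$ and $\cL$ and Stirling's formula give
\[
\cT_{m_1,m_2}(s,\pm\mu)\ll(m_1^2m_2\Pi)^{K/2},\qquad\gamma(1-s,\mu)\ll\Pi^{-2K}.
\]
By \eqref{eq:X}, the shifted integral in $J_1$ is $\ll(R^2/T^3)^{K/2}$, which is negligible. The one in $J_2$ is $\ll(m_1m_2^2X^2/\Pi^3)^{K/2}$. This is also negligible by \eqref{eq:X}, since $\Pi\gg T^3/R$ in Case I and $\Pi\gg T^2$ in Case II.

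If $|\tilde r_2|\le2MT^\eta$, the shift in $J_2$ needs one more remark. The poles of $\gamma(1-s,\mu)$ at $\mu_2=-s-2l$ and $\mu_2=s/2+l$, for $l\geq 0$, then cross the $\mu_2$-contour. So the continuation of the $\mu$-integral is the integral over $\Re\mu=0$ plus the residues at the poles that have crossed. It acquires simple poles where the two families collide. This happens at $s=0,-\frac23,-\frac43,\dots$, where $\cG$ vanishes.

In such a residue on $\Re u=-K$ we have $\Re\mu_2=\sigma\in[-K,K]$ and $r_2\ll T^\eta$, and we take $\sigma_1=\sigma_3=-\sigma/2$. The residue of $\gamma$ is then $\ll T^{-4K+\sigma}$, and $\Gamma_\pm(\frac{1-s}2,-\mu)\ll T^{K-\sigma}$. Both summands of $\cT$ thus contribute $\ll(m_1m_2^2X^2/T^6)^{K/2}$. This is negligible, as we are in Case II.

\subsection{The long Weyl element}
It remains to show that $\Sigma_6^{(1)}$ is negligible. We cut $V$ off smoothly, so that it is supported in $(0,T^\eta]$. Then all arguments satisfy $|Y_1Y_2^2|\le m_1m_2^2X^2T^{2\eta}$. In Case II, Lemma \ref{lem:small} and \eqref{eq:X} finish the proof.

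In Case I, \eqref{eq:X} shows that Lemma \ref{lem:structure} applies. The supports of $V$ and $\Psi$ bound all variables by a fixed power of $T$, so the truncation of Section \ref{sec:rough} can be dropped. Fix $\mu\in\cW\fB$, the modulus $D_2$ and the signs $\omega_1,\omega_2$. Since we are in Case I,
\begin{equation}\label{eq:rsize}
|r_1|\gg T/R,\qquad|r_2r_3|\gg T^2/R.
\end{equation}
Apply Poisson summation in $c$ modulo $D_1$, and substitute $c=D_1v$ in the integral. The weight then depends on $b$ and $D_1$ only through $n=b^2D_1$. Up to a factor of modulus $1/D_2$, the sum over $b,c,D_1$ becomes
\begin{equation}\label{eq:final}
\sum_{a\in\Z}\sum_{n\ge1}\mathcal C_a(n)\,n^{ir_1}\int_0^\infty\frac{V(nv/X)}{(nv)^{1/2}}\,\Psi\Big(\Big(\omega_1m_1D_2v^2,\frac{\omega_2m_2n}{D_2^2}\Big),r\Big)v^{-2ir_1}e(-av)\,dv,
\end{equation}
with $\mathcal C_a(n)\ll T^{O(1)}$ as in Lemma \ref{lem:periodic}. The amplitude vanishes unless $\omega_1=\omega_2=\sgn Y^*$. It is supported on $v=v_0(1+O(\theta'))$ and $n=n_0(1+O(\theta'))$, where
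\[
\omega_1m_1D_2v_0^2=Y^*,\qquad n_0=|Y^*|D_2^2/m_2 .
\]
Each application of $v\partial_v$ or $n\partial_n$ to it costs $O(T\theta')$.

\subsubsection{The integral}
Integration by parts in $\log v$ shows that the terms with $|r_1+\pi av_0|>T^{1+\eta}\theta'$ are negligible in total. For the other $a$, the discriminant $\Delta=a^2-4\omega_1m_1D_2$ satisfies
\[
\Delta v_0^2=\frac{r_1^2}{\pi^2}-4Y^*+O(T^{2+\eta}\theta')=-\frac{r_2r_3}{2\pi^2}+O\Big(\frac{T^{2-\eps/8+7\eta}}R\Big).
\]
By \eqref{eq:rsize} this implies $\Delta\ne0$. It also gives $\Delta\ll T^2/v_0^2\ll T^{4\eta}m_1D_2$.

\subsubsection{The sum over $n$}
By Lemma \ref{lem:periodic}, $\mathcal C_a(n)$ has period $P=8|\Delta|D_2\ll T^{4\eta}m_1D_2^2$. For fixed $v$ we apply Poisson summation in $n$ modulo $P$. The $l$-th term has the phase $r_1\log n-2\pi ln/P$, whose derivative with respect to $\log n$ is $r_1-2\pi ln/P$. Now
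\[
\frac{n_0}P\gg\frac{T^{2-8\eta}}{m_1m_2}\ge T^{1+\eps}.
\]
So the derivative is $\gg|l|T^{1+\eps}$ for $l\ne0$. For $l=0$ it is $\gg T/R$ by \eqref{eq:rsize}. In both cases it exceeds $T\theta'$ by a power of $T$, and integration by parts shows that \eqref{eq:final} is negligible.

\subsubsection{Bringing it all together}
We have shown that $\cM+\mathcal E$ equals the main term of Theorem \ref{thm}, up to negligible terms, the polar terms of the Eisenstein series, and the residue at the end of Section \ref{sec:vor}. The last two occur only if $|\tilde r_2|\le2MT^\eta$. Like $\mathcal E$, they are $O(T^{23/12+\eps}M^2)$. This gives both assertions of the theorem, subject to the verification promised in Remark \ref{rem:norm}(b).

\subsection{The normalization of $\cK_4$}\label{sec:norm}
Suppose that Lemma \ref{lem:kuz} holds with $c\,\cK_4(\pm y,\mu)$ in place of $\cK_4(y,\mu)$. The argument above goes through with two changes: the second summand of $\cT$ is multiplied by $c$, and for the lower sign $\Gamma_+$ and $\Gamma_-$ are exchanged.

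Take $\tilde\mu$ generic, $m_1=m_2=1$ and the Gaussian $h$ of Section \ref{sec:test}. Run the argument a second time with the factor $l=0$ omitted from $\cG$. The only difference is that Section \ref{sec:main} now produces residues at $u=\pm1/6$. Their sum must therefore be negligible. Two of them oscillate in $\mu$ and are negligible, as in the proof of Corollary \ref{cor:generic}. The other two come from $\zeta(3s)$ in $J_1$ and from $\cL_4(3s/2)$ in $J_2$. They add up to
\[
\cG(\tfrac16)X^{-1/6}\int h(\mu)\Big(c\,\gamma(\tfrac13,\mu)\Gamma_\pm(\tfrac16,-\mu)-2\Big)\dsp .
\]
Letting $T\to\infty$ in \eqref{eq:stirlingsec} with $s=1/3$, we find that $c\,e_\pm=1$ for both signs of $\tilde r_1\tilde r_2\tilde r_3$. Hence the sign is $+$ and $c=1$. This completes the proof of Theorem \ref{thm}.\qed

\end{document}
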